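\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\one{{\mathbf 1}}
\def\cT{{\mathcal T}}
\def\cN{{\mathcal N}}
\def\cD{{\mathcal D}}
\def\bA{{\mathbf A}}
\def\bB{{\mathbf B}}
\def\bC{{\mathbf C}}

\begin{document}

\title[Cauchy-Pexider Equations and Fourier Restriction]
{On Cauchy-Pexider Equations and \\ Fourier Restriction to Submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A necessary and sufficient condition is given for the Fourier extension operator of a real-analytic submanifold of $\R^d$, of any codimension, to map bounded functions into $L^p$ for some $p$ below a given even integer $2n$. The Fourier transform of the measure must lie in such an $L^p$, and the $n$-fold Cauchy-Pexider equation on the submanifold must have only affine local solutions. The second condition alone is equivalent to an inverse theorem with polynomial bounds. When addition is replaced by an arbitrary real-analytic map, the absence of non-constant solutions is equivalent to a multilinear smoothing inequality.
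\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a submanifold of $\R^d$ and let $n\ge2$. In additive form, the $n$-fold Cauchy-Pexider equation on $M$ is
\begin{equation}\label{pexider}
\phi_1(x_1)+\dots+\phi_n(x_n)=\Psi(x_1+\dots+x_n)\quad\text{for all }x_j\in U_j,
\end{equation}
where $U_1,\dots,U_n$ are open subsets of $M$. It always has the \emph{affine} solutions $\phi_j(x)=v\cdot x+c_j$, with $v$ independent of $j$. For $U_j=M=\R^d$ there are no other measurable ones \cite{aczel}.

From now on $M$ is connected and real-analytic, and $\mu$ is its induced measure. We write $nM$ for the $n$-fold sumset, $|E|$ for Lebesgue measure, and $\widehat{f\mu}(v)=\int f(x)e^{-iv\cdot x}d\mu(x)$.

The equation entered Fourier restriction theory as an equality condition, in the work of Foschi \cite{foschi} and Christ-Shao \cite{christshao} on extremizers. Charalambides \cite{char} found geometric conditions on hypersurfaces and curves which force its solutions to be affine, and proved qualitative stability theorems for hypersurfaces. His results were applied to spheres in \cite{cos}. In all of these papers the equation describes the extremizers of an inequality which is already known. We show that it also decides which inequalities are true.

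Consider the extension inequality
\begin{equation}\label{extension}
\|\widehat{f\mu}\|_{L^p(\R^d)}\le C\|f\|_\infty
\end{equation}
for $f$ supported in a compact subset of $M$. For it to hold on every compact set, it is necessary that $\widehat{\psi\mu}\in L^p$ for all $\psi\in C_c^\infty(M)$. When $p=2n$ this is also sufficient, by Plancherel's theorem and the positivity of convolution; see \cite{mock} for the role of this majorant property. The argument gives nothing below $2n$. For the sphere in $\R^3$, the first estimate with $p<4$ is due to Bourgain \cite{bourgain91}. In higher codimension, estimates are known for particular classes, such as curves \cite{drury}, quadratic manifolds \cite{guooh,ggo}, and manifolds obeying a bilinear non-degeneracy condition \cite{bll}.

It can be impossible to go below $2n$ even when the decay is optimal. Let $Q(z,w)=(|z|^2-|w|^2,2z\bar w)$ be the Hopf map from $\R^4=\mathbb C^2$ to $\R^3$, and let $M\subset\R^7$ be its graph. Every non-zero linear combination of the components of $Q$ is a non-degenerate quadratic form. Hence $\widehat{\psi\mu}(v)=O(|v|^{-2})$, which lies in $L^p$ for all $p>7/2$. On the other hand $|Q(x)|=|x|^2$, so
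\[
2|x|^2+2|y|^2=|x+y|^2+|2Q(x)+2Q(y)-Q(x+y)|.
\]
Thus $\phi_1=\phi_2=|x|^2$ is a non-affine solution of (\ref{pexider}). Testing on $e^{it|x|^2}$, as in \S\ref{section:strategy}, shows that (\ref{extension}) fails for every $p<4$. Our main result says that this is the only obstruction, in every dimension and codimension.

\begin{definition}
$M$ is \emph{$n$-rigid} if $nM$ has non-empty interior and, for all non-empty connected open $U_1,\dots,U_n\subset M$, every solution of (\ref{pexider}) with real-analytic $\phi_j:U_j\to\R$ is affine.
\end{definition}

\begin{theorem}\label{theorem:main}
Let $n\ge2$. The following are equivalent.
\begin{enumerate}
\item For every compact $K\subset M$ there are $p<2n$ and $C$ such that (\ref{extension}) holds for all $f$ supported in $K$.
\item $M$ is $n$-rigid, and for every $\psi\in C_c^\infty(M)$ there is $p<2n$ such that $\widehat{\psi\mu}\in L^p$.
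\end{enumerate}
\end{theorem}

No curvature hypothesis is made, and the geometry of $M$ may degenerate along subvarieties. The gain $2n-p$ is not explicit, and for the classical hypersurfaces much better exponents are known.

Rigidity alone is equivalent to a strong form of stability, proved in \S\ref{section:inverse}. The approximate theorems of \cite{char} assume that the equation nearly holds for nearly all tuples. Here we assume only a correlation, and the bounds are polynomial.

\begin{theorem}\label{theorem:inverse}
Suppose that $nM$ has non-empty interior. Then $M$ is $n$-rigid if and only if for every compact $K\subset M$ there is $C$ with the following property. Whenever $0<\delta<1/2$, and $f_j$, $F$ are Borel functions with $|f_j|\le\one_K$, $|F|\le1$ and
\[
\Big|\int_{M^n} F(x_1+\dots+x_n)\prod_{j=1}^nf_j(x_j)\,d\mu^n\Big|\ge\delta,
\]
there exist $v_1,\dots,v_n\in\R^d$ with $|v_i-v_j|\le\delta^{-C}$ and $|\widehat{f_j\mu}(v_j)|\ge\delta^C$ for all $i,j$.
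\end{theorem}

In \S\ref{section:nonlinear} addition is replaced by a general map. Let $\Omega_j\subset\R^{k_j}$ be open cubes and $\Omega=\Omega_1\times\dots\times\Omega_n$. Let $\Phi:\Omega\to\R^d$ be real-analytic and of rank $d$ at some point. A \emph{local solution} is a tuple of real-analytic functions $\phi_j$ on non-empty open cubes $U_j\subset\Omega_j$ such that $\sum\phi_j(x_j)$ is a function of $\Phi(x)$ on $\prod U_j$.

\begin{theorem}\label{theorem:nonlinear}
Every local solution is constant if and only if for each $\chi\in C_c^\infty(\Omega)$ there are $C,c>0$ such that
\begin{equation}\label{smoothing}
\Big|\int\chi(x)\,f_0(\Phi(x))\prod_{j=1}^nf_j(x_j)\,dx\Big|\le C\min_{0\le j\le n}\|f_j\|_{H^{-1}}^c
\end{equation}
for all Borel functions with $|f_j|\le1$.
\end{theorem}

\begin{corollary}\label{cor:expand}
Suppose that every local solution is constant, and let $K_j\subset\Omega_j$ be compact. There is $\eps>0$ such that $|\Phi(E_1\times\dots\times E_n)|>0$ whenever each $E_j\subset K_j$ is compact and has Hausdorff dimension greater than $k_j-\eps$.
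\end{corollary}

For $n=2$ and $k_1=k_2=d=1$, inequalities of the form (\ref{smoothing}) are due to Bourgain \cite{bourgain88} for the parabola and to Christ \cite{christtri} for general planar webs. Related expansion theorems appear in \cite{razzahl} and, over finite fields, in \cite{tao}. To our knowledge the three theorems above are new in this generality.

In \S\ref{section:strategy} we reduce Theorem~\ref{theorem:main} to a proposition about non-negative functions on phase space, which is proved in \S\ref{section:proof}. In \S\ref{section:test} we give a linear-algebraic test for rigidity. Several ideas are borrowed. The passage from oscillation to sublevel sets at the scale $\lambda^{-1/2}$ is as in \cite{christtri}. Iterating moves along fibres is in the spirit of \cite{christconv}, and Lie brackets enter as in \cite{cnsw}. The induction on scales follows Wolff \cite{wolff}.

\section{The Strategy}\label{section:strategy}

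Let $\Phi$ be as above and put $k=\sum k_j$. Let $Y$ be a linear subspace of $\R^d$. We work under the hypothesis
\begin{equation}\tag{R}
\text{every local solution has }\textstyle\sum\phi_j=v\cdot\Phi+\text{constant, for some }v\in Y.
\end{equation}
In Theorem~\ref{theorem:nonlinear} it holds with $Y=\{0\}$. If $M$ is $n$-rigid and $\gamma_j:\Omega_j\to M$ are analytic charts, it holds with $\Phi=\sum\gamma_j(x_j)$ and $Y=\R^d$.

Fix closed cubes $K_j\subset\Omega_j$ and put $K=\prod K_j$. The constants $C,c>0$ depend only on $\Phi$ and $K$, and may change from line to line. We always take $0<\delta<1/2$, so that powers of $\delta$ absorb constant factors.

Let $L(x)=\Phi'(x)^T:\R^d\to\R^k$, with components $L_j(x):\R^d\to\R^{k_j}$. Put
\[
J=\det(L^TL),\qquad K_\delta=\{x\in K: J(x)\ge\delta\}.
\]
The function $J$ is analytic and not identically zero. On $K_\delta$ we have $|L(x)\xi_0|\ge\delta^C|\xi_0|$. Covering $K_\delta$ by balls of radius $\delta^C$ and applying the inverse function theorem gives
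\begin{equation}\label{push}
\int_{K_\delta}|F(\Phi(x))|^2dx\le\delta^{-C}\|F\|_2^2.
\end{equation}

We use a standard consequence of the Weierstrass preparation theorem. If $\Delta\not\equiv0$ is analytic on a connected open set, then on any compact subset
\begin{equation}\label{sublevel}
|\{|\Delta|\le\eps\}|\le C\eps^c.
\end{equation}

\begin{lemma}\label{lemma:matrix}
Let $\bA(s,u)$ be a real matrix which is analytic on a product of connected open sets, and put $\cN(s)=\bigcap_u\ker\bA(s,u)$. Restrict $s$ and $u$ to compact sets. There is $c>0$ such that for every small $\eps>0$, all $s$ outside a set of measure $\eps^c$, and all $w\notin\cN(s)$,
\[
\big|\{u:|\bA(s,u)w|\le\eps\dist(w,\cN(s))\}\big|\le\eps^c.
\]
\end{lemma}

\begin{proof}
Let $\bA$ have $q$ columns, and stack the matrices $\bA(s,u_1),\dots,\bA(s,u_q)$ vertically. Let $r$ be the largest rank of the stack, and let $\Delta(s,u_1,\dots,u_q)\not\equiv0$ be a minor of order $r$. For each $s$ some stack has kernel $\cN(s)$, so $\cN(s)$ has codimension at most $r$. Wherever $\Delta\ne0$, the kernel of the stack is therefore $\cN(s)$, and its least non-zero singular value is at least $c|\Delta|$. So if $u_1,\dots,u_q$ all lie in the set to be estimated, then $|\Delta|\le C\eps$. Now apply (\ref{sublevel}) and Markov's inequality in $s$.
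\end{proof}

Let $A_0\ge0$ be a function on $\R^d\times\R^d$ and $A_j\ge0$ a function on $K_j\times\R^{k_j}$, normalised so that
\begin{equation}\label{normal}
\|A_0\|_2\le1,\qquad\int A_j(x_j,\xi_j)^2d\xi_j\le1\quad\text{for all }x_j\text{ and }1\le j\le n.
\end{equation}
Define
\begin{align*}
H(x,\xi_0)&=\one_{K_\delta}(x)\int_{|\xi-L(x)\xi_0|\le1/\delta}\ \prod_{j=1}^nA_j(x_j,\xi_j)\,d\xi,\\
\cT&=\iint A_0(\Phi(x),\xi_0)H(x,\xi_0)\,dx\,d\xi_0 .
\end{align*}
Schur's test gives
\begin{equation}\label{schur}
\int H(x,\xi_0)^2d\xi_0\le\delta^{-C}\prod_{j=1}^n\int A_j(x_j,\xi_j)^2d\xi_j.
\end{equation}
By (\ref{push}), the part of $\cT$ coming from $x$ in a set $Z$ is thus at most $\delta^{-C}|Z|^{1/2}\|A_0\|_2$. The next proposition is the heart of the paper; its proof is postponed to \S\ref{section:proof}.

\begin{proposition}\label{prop:key}
Assume \textup{(R)} and (\ref{normal}). If $\cT\ge\delta$, then there is $v\in Y$ such that
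\[
\iint_{|\xi_0-v|\le\delta^{-C}}A_0(z,\xi_0)^2\,dz\,d\xi_0\ge\delta^C.
\]
\end{proposition}

To apply it, we introduce wave packets. For a real Schwartz function $g$ on $\R^l$ with $\|g\|_2=1$, and for $h>0$, put
\begin{align*}
Wf(x,\xi)&=(2\pi)^{-l/2}\int f(x+hy)g(y)e^{-i\xi\cdot y}dy,\\
[f]_h(x)&=\int|Wf(x,\xi)|^2d\xi=\int|f(x+hy)|^2g(y)^2dy.
\end{align*}
The map $W$ is an isometry of $L^2(\R^l)$ into $L^2(\R^{2l})$. On each $\R^{k_j}$ we use a fixed window $g_j$ supported in the unit ball.

\begin{proposition}\label{prop:single}
Assume \textup{(R)}. Let $\lambda\ge2$ and $h=\lambda^{-1/2}$. Suppose that $[f_j]_h\le1$, and that the product of the $2h$-neighbourhoods of the supports of the $f_j$ lies in $K_\delta$. Suppose that $\|F\|_2\le1$ and that $\hat F$ is supported in $\{|\zeta|\le\lambda\}$. If
\[
\Big|\int F(\Phi(x))\prod_jf_j(x_j)\,dx\Big|\ge\delta,
\]
then there is $v\in Y$ such that $\int_{|\zeta-v|\le\delta^{-C}\lambda^{1/2}}|\hat F(\zeta)|^2d\zeta\ge\delta^C$.
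\end{proposition}

\begin{proof}
Put $G(y)=\prod g_j(y_j)$ and $w(x,y)=(\Phi(x+hy)-\Phi(x))/h$. Then $w-\Phi'(x)y=O(h)$, together with all its $y$-derivatives. On $\R^d$ use a window $g_0$ which is positive on a ball containing all values of $w$, and whose Fourier transform is supported in the unit ball.

The integral in the statement equals
\[
\iint F(\Phi(x)+hw)\prod_jf_j(x_j+hy_j)\,G(y)^2\,dy\,dx.
\]
By Fourier inversion, this is a constant multiple of
\[
\iiint WF(\Phi(x),\xi_0)\prod_jWf_j(x_j,-\xi_j)\,\kappa(x,\xi_0,\xi)\,d\xi\,d\xi_0\,dx,
\]
where
\[
\kappa(x,\xi_0,\xi)=\int e^{i(\xi_0\cdot w-\xi\cdot y)}\frac{G(y)}{g_0(w)}\,dy .
\]
On the support of $WF$ we have $h|\xi_0|\le2$. Integration by parts therefore gives $|\kappa|\le C(1+|\xi-L(x)\xi_0|)^{-k-2}$.

By Schur's test and (\ref{push}), the region $|\xi-L(x)\xi_0|>1/\delta'$ contributes at most $\delta'\delta^{-C}$. Take $\delta'$ to be a large power of $\delta$. Then Proposition~\ref{prop:key} applies, with $\delta'$ in place of $\delta$, to $A_0=|WF|$ and $A_j(x_j,\xi_j)=|Wf_j(x_j,-\xi_j)|$. To conclude, note that
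\[
\int|WF(z,\xi_0)|^2dz=c\int|\hat F(\zeta)|^2|\hat g_0(\xi_0-h\zeta)|^2d\zeta. \qedhere
\]
\end{proof}

Call a cube $I=\prod I_j$ of side $\delta$ \emph{good} if the product of the $\delta^2$-neighbourhoods of the $I_j$ lies in $K_\delta$. A small cube which lies in a fixed compact subset of the interior of $K$ and is not good satisfies $J\le C\delta$ throughout.

For the rest of this section $M$ is $n$-rigid and $\Phi=\sum\gamma_j(x_j)$, where the $\gamma_j$ are analytic charts. Then $L_j(x)=\gamma_j'(x_j)^T$ depends only on $x_j$. Put $E_jf(v)=\int f(x)e^{iv\cdot\gamma_j(x)}dx$.

\begin{proposition}\label{prop:multi}
There are $p<2$ and $C$ such that $\|\prod_jE_jf_j\|_p\le\delta^{-C}$ whenever $\prod I_j$ is a good cube of side $\delta$ and $|f_j|\le\one_{I_j}$.
\end{proposition}

\begin{proof}
Let $\alpha>0$ be a small constant, chosen below. Put $\tau=\alpha/100$ and define $p\in[4/3,2)$ by $d(1/p-1/2)=\tau$.

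For $R\ge\delta^{-12}$ put $h=R^{-1/2}$. Call a tuple $(f_j)$ \emph{$R$-admissible} if each $f_j$ is supported within distance $R^{-1/4}$ of $I_j$ and $[f_j]_h\le1$. Such a tuple has $\|f_j\|_2\le1$. Write $U=\prod E_jf_j$. Let $A(R)$ be the least constant such that
\[
\|U\|_{L^p(B)}\le A(R)\prod_j\|f_j\|_2^{3/4}
\]
for all $R$-admissible tuples and all balls $B$ of radius $R$.

By (\ref{push}), duality and Plancherel's theorem,
\begin{equation}\label{trivial}
\Big\|\prod_jE_jf_j\Big\|_2\le\delta^{-C}\prod_j\|f_j\|_2
\end{equation}
for arbitrary $f_j$ supported within distance $\delta^2$ of $I_j$. Hence $A(R)\le\delta^{-C}R^\tau$. We claim that, for a large constant $C_*$ and all $R\ge\delta^{-C_*}$,
\begin{equation}\label{recursion}
A(R)\le(1+CR^{-1/32})A(R^{15/16})+R^{-\tau}.
\end{equation}
Iterating until the scale falls below $\delta^{-C_*}$ then gives $A(R)\le\delta^{-C}$ for all $R$. This proves the proposition, since the functions in its statement are admissible at every scale.

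Choose $C_*$ so large that the constant in (\ref{trivial}) is much smaller than $R^\tau$. After a modulation, $B$ is centred at the origin. If $\prod\|f_j\|_2\le R^{-12\tau}$, then (\ref{trivial}) and H\"older's inequality give $\|U\|_{L^p(B)}\le R^{-\tau}\prod\|f_j\|_2^{3/4}$. We may thus assume that $\prod\|f_j\|_2>R^{-12\tau}$. In that case an error of size $O(R^{-\alpha})$ in $L^2(B)$ is absorbed by the last term of (\ref{recursion}).

\emph{Few cubes matter.} Tile $\R^d$ by cubes $q$ of side $R^{3/4}$. Call $q$ heavy if $\|U\|_{L^2(q\cap B)}\ge R^{-C_1\alpha}$, where $C_1$ is a large constant. There are at most $R^{3C_1\alpha}$ heavy cubes. Let $\Lambda$ be the part of $B$ outside them.

Suppose that $\|U\|_{L^2(\Lambda)}>R^{-\alpha}$. Let $F$ be the function of norm one whose Fourier transform is a positive multiple of $\one_\Lambda\overline U$. Apply Proposition~\ref{prop:single} with $\lambda=R$ and with $R^{-2\alpha}$ in place of $\delta$. It gives a ball of radius $R^{1/2+C\alpha}\le R^{3/4}$ on which $\one_\Lambda U$ has $L^2$ norm at least $R^{-C\alpha}$, with $C$ independent of $C_1$. This ball meets boundedly many cubes, which is a contradiction if $C_1$ is large. So $\|U\|_{L^2(\Lambda)}\le R^{-\alpha}$.

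\emph{Distant cubes use different wave packets.} Join two heavy cubes if their centres are within distance $R^{7/8}$, and let $Q$ range over the resulting connected components. For small $\alpha$, each $Q$ lies in a ball of radius $R'=R^{15/16}$.

Let $Z_j$ be the set of $x\in K_j$ such that $|L_j(x)(v-v')|\le R^{13/16}$ for some pair $v,v'$ of centres in different components. Since $nM$ has interior, no open subset of $M$ lies in a hyperplane, and so $\bigcap_x\ker L_j(x)=\{0\}$. Lemma~\ref{lemma:matrix} gives $|Z_j|\le R^{6C_1\alpha-c}$, which is at most $R^{-4\alpha}$ for small $\alpha$. The sets
\[
S_{j,Q}=\{(x,\xi):x\in K_j\setminus Z_j,\ |\xi+hL_j(x)v|\le R^{9/32}\text{ for some centre $v$ in $Q$}\}
\]
are disjoint as $Q$ varies, because $hR^{13/16}=R^{10/32}$. Put
\[
f_{j,Q}=W^*(\one_{S_{j,Q}}Wf_j),\qquad \tilde f_j=W^*(\one_{\{x\notin Z_j\}}Wf_j).
\]
Then $\sum_Q\|f_{j,Q}\|_2^2\le\|f_j\|_2^2$ and $\|f_j-\tilde f_j\|_2^2\le|Z_j|$. By (\ref{trivial}), replacing $U$ by $\prod E_j\tilde f_j$ makes an error $O(R^{-\alpha})$ in $L^2$.

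For $|v|\le R$ and any $N$, integration by parts gives
\[
\Big|\int g_j(y)e^{i\xi\cdot y+iv\cdot\gamma_j(x+hy)}dy\Big|\le C_N(1+|\xi+hL_j(x)v|)^{-N}.
\]
If $v\in Q$, $x\notin Z_j$ and $(x,\xi)\notin S_{j,Q}$, then $|\xi+hL_j(x)v|\ge R^{9/32}/2$. Therefore $E_j\tilde f_j=E_jf_{j,Q}+O(R^{-N})$ on $Q\cap B$, for any $N$. Up to acceptable errors, $\|U\|_{L^p(B)}$ is thus at most
\begin{equation}\label{pieces}
\Big(\sum_Q\Big\|\prod_jE_jf_{j,Q}\Big\|_{L^p(Q)}^p\Big)^{1/p}.
\end{equation}

\emph{The pieces are almost admissible.} The function $f_{j,Q}$ is supported within distance $R^{-1/4}+2h\le(R')^{-1/4}$ of $I_j$. Let $b(x,\cdot)$ be the unitary inverse Fourier transform of $(\one_{S_{j,Q}}Wf_j)(x,\cdot)$. Then $\int|b(x,y)|^2dy\le1$ and $f_{j,Q}(x)=\int b(x-hy,y)g_j(y)\,dy$. By the Cauchy-Schwarz inequality,
\[
\int\omega\,|f_{j,Q}|^2\le\int\sup_{|y|\le1}\omega(x+hy)\,dx\qquad\text{for every }\omega\ge0.
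\]
Taking $\omega$ to be a translate of the normalised dilate of $g_j^2$ at scale $h'=(R')^{-1/2}$, we get $[f_{j,Q}]_{h'}\le1+Ch/h'=1+CR^{-1/32}$. So (\ref{pieces}) is at most
\[
(1+CR^{-1/32})A(R')\Big(\sum_Q\prod_j\|f_{j,Q}\|_2^{3p/4}\Big)^{1/p}.
\]
Since $n\ge2$ and $3p/4\ge1$, H\"older's inequality bounds the last factor by $\prod\|f_j\|_2^{3/4}$. This proves (\ref{recursion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Assume (2). We may suppose that $f$ is supported in a fixed small compact set $K'$ inside one chart $\gamma$, and we use this chart in all $n$ factors. Absorb the density of $\mu$ into $f$, and normalise so that $|f|\le1$.

Decompose $(K')^n\cap\{J>0\}$ using the maximal good dyadic cubes of side at most a small constant. Let $G_l$ be the part lying in cubes of side $2^{-l}$. Then $J\le C2^{-l}$ on $G_l$, so $|G_l|\le C2^{-cl}$ by (\ref{sublevel}). We have $(Ef)^n=\sum_lU_l$, where
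\[
U_l(v)=\int_{G_l}e^{iv\cdot\Phi(x)}\prod_jf(x_j)\,dx.
\]
There are at most $C2^{kl}$ cubes of side $2^{-l}$, so Proposition~\ref{prop:multi} gives $\|U_l\|_p\le C2^{Cl}$ for some $p<2$.

Let $\psi\ge0$ be a cutoff equal to $1$ on $\gamma(K')$. By hypothesis and the Hausdorff-Young inequality, the $n$-fold convolution $(\psi\mu)^{*n}$ lies in $L^q$ for some $q>2$. The pushforward of $\one_{G_l}dx$ under $\Phi$ is at most $C(\psi\mu)^{*n}$ and has mass $|G_l|$. Its $L^2$ norm is therefore $O(2^{-cl})$, and so $\|U_l\|_2\le C2^{-cl}$. By interpolation, $\sum_l\|U_l\|_{p_1}\le C$ for some $p_1<2$. This is (1), with exponent $np_1$.

For the converse we need the following fact. If $1,\varphi_1,\dots,\varphi_N$ are linearly independent analytic functions on a connected open set, and $\psi$ is a test function, then
\begin{equation}\label{decay}
\int\psi\,e^{i\sum\theta_i\varphi_i}\to0\qquad\text{as }|\theta|\to\infty.
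\end{equation}
Indeed, by Lemma~\ref{lemma:matrix} the gradient of the phase exceeds $\eps|\theta|$ outside a set of measure $\eps^c$, and off that set one integrates by parts.

Assume (1). The integrability condition is immediate. It implies that $nM$ has positive measure, so the addition map is a submersion somewhere and $nM$ has interior.

Suppose that (\ref{pexider}) has a non-affine analytic solution. Shrink the $U_j$ so that addition is a submersion on $\prod U_j$; then $\Psi$ is analytic. Take non-zero $0\le\psi_j\in C_c^\infty(U_j)$, and put $f_j=e^{it\phi_j}\psi_j$. Then
\[
f_1\mu*\dots*f_n\mu=e^{it\Psi}\,(\psi_1\mu*\dots*\psi_n\mu).
\]
Thus $\prod\widehat{f_j\mu}$ has a non-zero $L^2$ norm which is independent of $t$. By (1), it is bounded in $L^{p_1}$ for some $p_1<2$. Its supremum is therefore bounded below as $t\to\infty$. This contradicts (\ref{decay}), applied on $\prod U_j$ to $\sum\phi_j(x_j)$ and the coordinates of $\sum x_j$.
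\end{proof}

\section{The Proof of Proposition~\ref{prop:key}}\label{section:proof}

The idea is as follows. If $\cT$ is large, then a typical covector can be moved many times along the fibres of $\Phi$, and each move imposes linear conditions on it. Rigidity forces these conditions to determine the covector as an analytic function of its base point. The resulting one-forms are then close to the differentials of a local solution.

Put $L^+=\operatorname{adj}(L^TL)L^T$ and $P=J\,\mathrm{Id}-LL^+$. These matrices are analytic, and $L^+L=J\,\mathrm{Id}$. Where $J\ne0$, the matrix $P/J$ is the orthogonal projection onto $\ker\Phi'$. In particular $\ker P$ is then the image of $L$.

The columns $V_1,\dots,V_k$ of $P$ are analytic vector fields tangent to the fibres of $\Phi$. Let $\theta_\tau$ be the time-one flow of $\sum\tau_aV_a$, for $\tau$ in a small closed ball $B_0\subset\R^k$. The map $\theta_\tau$ preserves $\Phi$. It changes volume by a bounded factor, and since $|V_a|\le J$ it also changes $J$ by a bounded factor. For $t=(t',t'')\in B_0^2$ put
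\[
\Theta(x,t)=\theta_{t''}\theta_{t'}^{-1}(x).
\]
The inverse move is obtained by exchanging $t'$ and $t''$.

Let $m=\max k_j$. We compose at most $m+1$ moves. So if $B_0$ is small, all the analytic functions below are defined on connected open neighbourhoods of the compact sets over which their arguments range.

We often single out the first factor and write $x=(x_1,y)$, $\xi=(\xi_1,\eta)$. Let $X_{a,y}$ be the vector field on $\Omega_1$ given by the first component of $V_a(\cdot,y)$. Let $\cD_i(x_1)$ be the span at $x_1$ of the iterated brackets of length at most $i$ of these fields. Whatever is proved for the first factor holds for each of the others.

\begin{lemma}\label{lemma:brackets}
$\cD_m(x_1)=\R^{k_1}$ for all $x_1$ in a dense open set.
\end{lemma}

\begin{proof}
Let $r_i$ be the largest dimension of $\cD_i$, with $r_0=0$. By analyticity it suffices to show that $r_m=k_1$. If not, then $r_i=r_{i+1}<k_1$ for some $i<m$. On some open set, $\cD_i$ is then a proper analytic subbundle which contains every $X_{a,y}$ and is preserved by brackets with these fields. It is therefore involutive.

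By Frobenius' theorem there is a non-constant analytic $\phi(x_1)$, on a smaller open set, with $V_a\phi=0$ for all $a$. Near a point where $J\ne0$, every power of $\phi$ is then a function of $\Phi$. So the local solutions on one product of cubes form an infinite-dimensional space, contrary to (R).
\end{proof}

\begin{lemma}\label{lemma:closed}
Let $\sigma=\sum_j\sigma_j(x_j)\cdot dx_j$ be an analytic one-form on a small product of cubes on which $J\ne0$. Suppose that $\sigma=\sum_{i=1}^d\Xi_i\,d\Phi_i$, where $V_a\Xi_i=0$ for all $a,i$. Then $\sigma=v\cdot d\Phi$ on a smaller product of cubes, for some $v\in Y$.
\end{lemma}

\begin{proof}
Since $d\sigma=\sum d\Xi_i\wedge d\Phi_i$, its contraction with each $V_a$ vanishes. The component of this identity along the first factor says that $X_{a,y}$ lies in the kernel of $d\sigma_1$. This holds for $y$ in an open set, and hence for all $y$ by analyticity.

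The vector fields in the kernel of a closed two-form are closed under brackets. So $d\sigma_1=0$ by Lemma~\ref{lemma:brackets}, and likewise $d\sigma_j=0$ for every $j$. Write $\sigma_j=d\phi_j$. The function $\sum\phi_j$ is annihilated by every $V_a$, so it is locally a function of $\Phi$. Now apply (R).
\end{proof}

Say that $(x,\xi)$ and $(x',\xi')$ are \emph{linked} if $x,x'\in K_\delta$ and there is $\xi_0$ such that both $|\xi-L(x)\xi_0|$ and $|\xi'-L(x')\xi_0|$ are at most $1/\delta$. In that case
\begin{equation}\label{linked}
P(x)\xi=O(1/\delta),\qquad J(x)\xi'-L(x')L^+(x)\xi=O(1/\delta).
\end{equation}

Given a starting point $x_1^0$ and parameters $u=(y^i,t^i)_{i=1}^m$, define successively
\[
a^i=(x_1^{i-1},y^i),\qquad b^i=\Theta(a^i,t^i)=(x_1^i,\tilde y^i).
\]
A \emph{chain} over these points is a choice of $\xi_1^0,\dots,\xi_1^m$ and of $\eta^i,\tilde\eta^i$ such that $(a^i,(\xi_1^{i-1},\eta^i))$ is linked to $(b^i,(\xi_1^i,\tilde\eta^i))$ for each $i$.

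Starting from $\zeta^0=\xi_1^0$ and $D^0=1$, put
\[
Z^i=(\zeta^{i-1},D^{i-1}\eta^i),\qquad\zeta^i=L_1(b^i)L^+(a^i)Z^i,\qquad D^i=J(a^i)D^{i-1}.
\]
For a chain, (\ref{linked}) and induction give $\zeta^i=D^i\xi_1^i+O(1/\delta)$ and $P(a^i)Z^i=O(1/\delta)$. The $Z^i$ are linear in $\xi_1^0$ and $\boldsymbol\eta=(\eta^1,\dots,\eta^m)$. So the last $m$ conditions take the form
\begin{equation}\label{constraints}
|\bA(x_1^0,u)\xi_1^0+\bB(x_1^0,u)\boldsymbol\eta|\le C/\delta,
\end{equation}
with analytic matrices $\bA$ and $\bB$.

\begin{lemma}\label{lemma:injective}
There is a point $x_1$ with $\bigcap_u\ker\bA(x_1,u)=\{0\}$.
\end{lemma}

\begin{proof}
Take $\boldsymbol\eta=0$. Let $\cN_i(x_1)$ be the set of $\xi_1^0$ for which $P(a^l)Z^l=0$ for all $l\le i$ and all $u$, with starting point $x_1$. We show by induction that $\cN_i(x_1)\perp\cD_i(x_1)$ whenever $J(x_1,\cdot)\not\equiv0$. The lemma then follows from Lemma~\ref{lemma:brackets}.

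For $i=1$, the equation $P(x_1,y)(\zeta,0)=0$ says that $\zeta\perp X_{a,y}(x_1)$ for all $a$.

Now let $i\ge2$ and $\zeta\in\cN_i(x_1)$. Take $x=(x_1,y)$ with $J(x)\ne0$. Then $(\zeta,0)=L(x)\xi_0$ for some $\xi_0$. In other words, $(\zeta,0)$ is the differential at $x$ of $\varphi=\xi_0\cdot\Phi$. Let $x(s)$ be the integral curve of $V_a$ through $x$. Using this curve as the first move shows that
\[
L_1(x(s))\xi_0\in\cN_{i-1}(x_1(s))\qquad\text{for small }s.
\]
Let $Z$ be a bracket of length at most $i-1$, regarded as a vector field on $\Omega$ with no $y$ component. By the inductive hypothesis, $(Z\varphi)(x(s))=0$. Differentiating at $s=0$ and using $V_a\varphi=0$, we get
\[
0=([V_a,Z]\varphi)(x)=\zeta\cdot[X_{a,y},Z](x_1).
\]
This extends to all $y$ by continuity.
\end{proof}

By the lemma, the vertical stack of $k_1$ matrices $\bA(x_1,u)$, with independent parameters $u$, has a minor $\Delta_1(x_1,s_1)\not\equiv0$ of order $k_1$. Here $s_1$ denotes the $k_1$ copies of $u$. Let $w_1$ denote the corresponding copies of $\boldsymbol\eta$. If (\ref{constraints}) holds at $(x_1,\xi_1)$ for every copy, then Cramer's rule gives
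\begin{equation}\label{capture}
|\Delta_1(x_1,s_1)\xi_1-\Sigma_1(x_1,s_1)w_1|\le C/\delta,
\end{equation}
where $\Sigma_1$ is an analytic matrix. When (\ref{capture}) holds, we say that $(s_1,w_1)$ \emph{captures} $(x_1,\xi_1)$.

Write $A'(y,\eta)=\prod_{j\ge2}A_j(x_j,\xi_j)$ and $d\nu=A'(y,\eta)^2dy\,d\eta\,dt$. Give the parameters $(s_1,w_1)$ the product measure $\pi_1=\nu^{mk_1}$. By (\ref{normal}), its $s_1$-marginal is at most Lebesgue measure on a fixed compact set.

\begin{lemma}\label{lemma:capture}
Let $A_1^\flat$ be the restriction of $A_1$ to the set of points which are captured by a set of parameters of $\pi_1$-measure less than $\rho$. If $A_1$ is replaced by $A_1^\flat$, then $\cT\le\delta^{-C}\rho^c$.
\end{lemma}

\begin{proof}
For $B\in L^2(K_1\times\R^{k_1})$, let $H_B$ be the function $H$ formed with $B$ in place of $A_1$. Put
\[
SB(x,\xi_0)=\int_{B_0}H_B(\theta_\tau x,\xi_0)\,d\tau.
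\]
By (\ref{schur}), $S$ is bounded on $L^2$. Let $B\ge0$. In the integral defining $\cT$, substitute $\theta_\tau x$ for $x$ and average over $\tau$. Since $\theta_\tau$ preserves $\Phi$, the Cauchy-Schwarz inequality and (\ref{push}), applied on a slightly larger compact set, give
\begin{equation}\label{energy}
\cT\le\delta^{-C}\|SB\|_2 .
\end{equation}
Moreover, for $B,\tilde B\ge0$,
\begin{equation}\label{kernel}
\langle SB,S\tilde B\rangle\le C\iiint H_B(x,\xi_0)H_{\tilde B}(\Theta(x,t),\xi_0)\,d\xi_0\,dx\,dt .
\end{equation}
Expand both factors in (\ref{kernel}). Only linked pairs contribute, and for each such pair $\xi_0$ ranges over a set of measure at most $\delta^{-C}$. This bounds the positive kernel of $S^*S$. Iterating the bound,
\[
\langle(S^*S)^mB,B\rangle\le\delta^{-C}\int_{\text{chains}}\Big(B(x_1^0,\xi_1^0)\prod_iA'(y^i,\eta^i)\Big)\Big(B(x_1^m,\xi_1^m)\prod_iA'(\tilde y^i,\tilde\eta^i)\Big),
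\]
where the integral is over $x_1^0$, $u$ and all the frequencies.

Reversing a chain exchanges the two large factors, and is a change of variables with bounded Jacobian. Since $2ab\le a^2+b^2$, we may therefore replace the integrand by a constant times the square of the first factor. Given $(\xi_1^{i-1},\eta^i)$, the pair $(\xi_1^i,\tilde\eta^i)$ lies in a ball of radius $\delta^{-C}$. Integrating out these pairs gives
\[
\langle(S^*S)^mB,B\rangle\le\delta^{-C}\int B^2\beta,
\]
where $\beta(x_1^0,\xi_1^0)$ is the $\nu^m$-measure of the set of $(u,\boldsymbol\eta)$ satisfying (\ref{constraints}).

Now take $B=A_1^\flat$. Where $B\ne0$ we have $\beta^{k_1}<\rho$. The spectral theorem gives
\[
\|SB\|_2^{2m}\le\|B\|_2^{2m-2}\langle(S^*S)^mB,B\rangle\le\delta^{-C}\rho^{1/k_1},
\]
and the lemma follows from (\ref{energy}).
\end{proof}

We can now prove Proposition~\ref{prop:key}. Define $\Delta_j$, $\Sigma_j$ and $\pi_j$ for each factor, always using the original functions $A_i$. Put $s=(s_j)$, $w=(w_j)$ and $\pi=\prod\pi_j$. Let $\cT(s,w)$ be the value of $\cT$ when each $A_j$ is restricted to the points captured by $(s_j,w_j)$.

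Take $\rho$ to be a large power of $\delta$. By Lemma~\ref{lemma:capture}, removing $A_j^\flat$ from $A_j$ for every $j$ leaves $\cT\ge\delta/2$. Every remaining point is captured with measure at least $\rho$. By Fubini's theorem,
\begin{equation}\label{average}
\int\cT(s,w)\,d\pi(s,w)\ge\rho^n\delta/2\ge\delta^C.
\end{equation}

Put $\Delta(x,s)=\prod_j\Delta_j(x_j,s_j)$. Let $\Sigma(x,s)w\in\R^k$ be the vector whose $j$th component is $(\prod_{i\ne j}\Delta_i)\Sigma_jw_j$. If all components of $(x,\xi)$ are captured, then
\begin{equation}\label{captured}
\Delta(x,s)\xi=\Sigma(x,s)w+O(1/\delta).
\end{equation}
Let $x'=\Theta(x,t)$, and let $\bC(s,x,t)$ be the analytic matrix obtained by stacking
\[
P(x)\Sigma(x,s)\qquad\text{and}\qquad J(x)\Delta(x,s)\Sigma(x',s)-\Delta(x',s)L(x')L^+(x)\Sigma(x,s).
\]
If $(x,\xi)$ and $(x',\xi')$ are linked and both captured, then (\ref{linked}) and (\ref{captured}) give $|\bC(s,x,t)w|\le C/\delta$. Hence, by (\ref{energy}), (\ref{kernel}) and (\ref{schur}),
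\begin{equation}\label{measure}
\cT(s,w)^2\le\delta^{-C}\big|\{(x,t):|\bC(s,x,t)w|\le C/\delta\}\big|.
\end{equation}

Put $\cN(s)=\bigcap_{x,t}\ker\bC(s,x,t)$. Suppose that $w\in\cN(s)$ and $\Delta(\cdot,s)\not\equiv0$. The $j$th component of $\sigma=\Sigma w/\Delta$ depends only on $x_j$. Near a point where $J\Delta\ne0$, the first block of $\bC$ shows that $\sigma=L\Xi$ for an analytic $\Xi$. The second block shows that $\Xi$ is invariant under the moves, so $V_a\Xi=0$. By Lemma~\ref{lemma:closed} and analytic continuation, there is $v\in Y$ such that
\begin{equation}\label{exact}
\Sigma(x,s)w=\Delta(x,s)L(x)v\qquad\text{for all }x.
\end{equation}

Let $\eps=\delta^{C_2}$, with $C_2$ large compared with all the preceding constants. For $s$ outside a set of measure $C\eps^c$, the conclusion of Lemma~\ref{lemma:matrix} holds for $\bC$ with $u=(x,t)$. By (\ref{sublevel}) and Markov's inequality, we may also require that $|\{x\in K:|\Delta(x,s)|\le\eps\}|\le\eps^c$. We always have $\cT(s,w)\le\delta^{-C}$, and the $s$-marginal of $\pi$ is at most Lebesgue measure. So (\ref{average}) provides such an $s$, and some $w$, with $\cT(s,w)\ge\delta^C$, where $C$ is independent of $C_2$.

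By (\ref{measure}) and Lemma~\ref{lemma:matrix}, $\dist(w,\cN(s))\le C/(\delta\eps)$. Applying (\ref{exact}) to the nearest point of $\cN(s)$, we obtain $v\in Y$ with
\[
\Sigma(x,s)w=\Delta(x,s)L(x)v+O(1/(\delta\eps))\qquad\text{for }x\in K.
\]
The set where $|\Delta(x,s)|\le\eps$ contributes at most $\delta^{-C}\eps^{c/2}\le\cT(s,w)/2$ to $\cT(s,w)$. On the rest of the region of integration, (\ref{captured}) gives $|\xi-L(x)v|\le C/(\delta\eps^2)$, and therefore $|\xi_0-v|\le\delta^{-C}\eps^{-2}$. So $A_0$ may be restricted to this set of $\xi_0$, and then
\[
\cT(s,w)/2\le\delta^{-C}\big\|A_0\one_{\{|\xi_0-v|\le\delta^{-C}\eps^{-2}\}}\big\|_2 .
\]
This proves the proposition.\qed

\section{Functions Which Correlate with a Solution}\label{section:inverse}

We prove Theorem~\ref{theorem:inverse}. Suppose that $M$ is $n$-rigid. By a smooth partition of unity, we may pass to one product of charts and replace $f_j$ by $\psi_jf_j$, at the cost of a constant factor. We may also assume that $F$ is supported in a fixed ball.

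Tile the product of charts by cubes of side $\ell$, where $\ell$ is a large power of $\delta$. By (\ref{sublevel}), the cubes which are not good contribute at most $C\ell^c$. So some good cube $\prod I_j$ contributes at least $\delta^C$. Put $f_j'=\psi_j\one_{\gamma_j(I_j)}f_j$ and $U=\prod\widehat{f_j'\mu}$.

Plancherel's theorem gives $\|U\|_2\ge\delta^C$. Proposition~\ref{prop:multi} gives $\|U\|_p\le\delta^{-C}$, with $p<2$. Hence $|U(v)|\ge\delta^C$ for some $v$. Each factor of $U$ is bounded, so $|\widehat{f_j'\mu}(v)|\ge\delta^C$ for every $j$.

It remains to remove the cutoffs. Let $\eps$ be a large power of $\delta$. Up to an error $O(\eps)$ in $L^1(K,\mu)$, the function $\psi_j\one_{\gamma_j(I_j)}$ is the restriction of some $\chi\in C_c^\infty(\R^d)$, supported in a fixed ball, with $|\partial^\beta\chi|\le C_\beta\eps^{-|\beta|}$. Then $\|\hat\chi\|_1\le C\eps^{-C}$ and $\int_{|w|>\eps^{-2}}|\hat\chi(w)|\,dw\le C\eps$. Since $\widehat{\chi f_j\mu}$ is a constant multiple of $\hat\chi*\widehat{f_j\mu}$, there is $v_j$ with $|v_j-v|\le\eps^{-2}$ and $|\widehat{f_j\mu}(v_j)|\ge\delta^C$.

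Conversely, take an analytic solution of (\ref{pexider}), and shrink the $U_j$ as in \S\ref{section:strategy}. Put $f_j=\psi_je^{it\phi_j}$ and $F=e^{-it\Psi}$, with non-zero cutoffs $0\le\psi_j\le1$. The integral in the theorem is then a positive number independent of $t$. Let $t\to\infty$. By (\ref{decay}), the stated property forces $\phi_j=w_j\cdot x+c_j$ for some $w_j$, and it forces $v_j-tw_j$ to stay bounded. Since $v_i-v_j$ is bounded, all the $w_j$ are equal.\qed

\section{Nonlinear Cauchy-Pexider Equations}\label{section:nonlinear}

We prove Theorem~\ref{theorem:nonlinear}. Suppose that every local solution is constant, so that (R) holds with $Y=\{0\}$. Write $T(f_0)$ for the integral in (\ref{smoothing}). After multiplying $f_0$ by a fixed smooth cutoff, we may assume that it has support in a fixed ball.

Let $F$ be a Littlewood-Paley piece of $f_0$, with spectrum in $\{\lambda/4\le|\zeta|\le\lambda\}$ and $\lambda$ large. Then $\|F\|_2+\|F\|_\infty\le C$. Put $\ell=\lambda^{-\alpha}$, with $\alpha>0$ small, and tile the support of $\chi$ by cubes of side $\ell$. Discarding the cubes which are not good, and replacing $\chi$ by a constant on each of the others, makes an error $O(\ell^c)$.

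On each good cube apply Proposition~\ref{prop:single} with $\delta=\ell^{k+1}$. Its conclusion is false, because $\hat F$ vanishes on the ball of radius $\delta^{-C}\lambda^{1/2}<\lambda/4$ about the origin. So each good cube contributes $O(\ell^{k+1})$, and $|T(F)|\le C\lambda^{-c}$.

Let $F_0$ be the Littlewood-Paley truncation of $f_0$ to frequencies at most $\lambda_0$. These truncations converge boundedly almost everywhere to $f_0$, and $\Phi$ pushes Lebesgue measure forward to an absolutely continuous measure. Summing over the pieces therefore gives $|T(f_0)-T(F_0)|\le C\lambda_0^{-c}$.

Clearly $|T(F_0)|\le C\lambda_0^C\|f_0\|_{H^{-1}}$. Also $|T(F_0)|\le C\lambda_0\|f_j\|_{H^{-1}}$ for $j\ge1$, since $f_j$ is integrated against a compactly supported function with Lipschitz norm $O(\lambda_0)$. Optimising in $\lambda_0$ gives (\ref{smoothing}).

Conversely, suppose that $\sum\phi_j=\Psi\circ\Phi$ with $\phi_1$ non-constant. Shrink the cubes so that $J\ne0$ on their product. Take $f_j=\psi_je^{it\phi_j}$, $f_0=e^{-it\Psi}$ and suitable non-negative cutoffs. The left side of (\ref{smoothing}) is then a positive constant. But $\|f_1\|_{H^{-1}}\to0$ as $t\to\infty$, since $f_1$ has fixed compact support and tends weakly to zero in $L^2$.\qed

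\begin{proof}[Proof of Corollary~\ref{cor:expand}]
By Frostman's lemma, $E_j$ carries a probability measure $\nu_j$ which gives mass $O(r^{k_j-\eps})$ to balls of radius $r$. Let $\nu$ be the pushforward of $\prod\nu_j$ under $\Phi$. Let $P_\lambda$ be a Littlewood-Paley projection, and let $|G|\le1$.

Mollifying the $\nu_j$ at scale $\lambda^{-2}$ changes $\int P_\lambda G\,d\nu$ by $O(\lambda^{-1})$, and produces densities of size $O(\lambda^{2\eps})$. A smooth localisation of $P_\lambda G$ has $H^{-1}$ norm $O(\lambda^{-1})$. Theorem~\ref{theorem:nonlinear} therefore gives $\|P_\lambda\nu\|_1\le C\lambda^{2n\eps-c}+C\lambda^{-1}$. For small $\eps$ this is summable over dyadic $\lambda$, so $\nu$ is absolutely continuous.
\end{proof}

\section{Testing for Rigidity}\label{section:test}

Rigidity can be certified from finitely many tangent spaces. Choose points $x_j^a\in M$ for $1\le j\le n$ and $1\le a\le m_j$, where each $m_j\ge2$. Write $T_j^a\subset\R^d$ for the tangent space at $x_j^a$. Consider arrays of vectors $v_{\mathbf a}\in\R^d$, indexed by $\mathbf a=(a_1,\dots,a_n)$, such that
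\begin{equation}\label{array}
v_{\mathbf a}-v_{\mathbf b}\perp T_j^{a_j}\qquad\text{whenever }a_j=b_j.
\end{equation}

\begin{proposition}\label{prop:test}
If, for one choice of points, every array satisfying (\ref{array}) is constant, then $M$ is $n$-rigid.
\end{proposition}

\begin{proof}
The spaces $T_1^{a_1},\dots,T_n^{a_n}$ must span $\R^d$, for otherwise there would be a non-zero array supported at the single index $\mathbf a$. So $nM$ has interior. The hypothesis is a maximal rank condition, so by analyticity it holds for a dense open set of choices of points.

Take a solution of (\ref{pexider}). At each $x$ where addition is a submersion, there is a unique $v(x)$ whose restriction to $T_{x_j}M$ is $d\phi_j(x_j)$ for every $j$. For generic $x_j^a\in U_j$, the array $v(x_1^{a_1},\dots,x_n^{a_n})$ satisfies (\ref{array}) and is therefore constant. Thus $v$ takes the same value at a generic pair of points, and the solution is affine.
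\end{proof}

For example, $M$ is $n$-rigid whenever $(n-1)M$ has non-empty interior. Indeed, for generic points any $n-1$ of the spaces $T_j^{a_j}$ then span $\R^d$, so changing one index does not change $v_{\mathbf a}$. This covers the $(d+1)$-fold equation on curves and the three-fold equation on hypersurfaces studied in \cite{char}, in the analytic case. For each $M$, then, rigidity is in question only at the first $n$ for which $nM$ has interior.

For $n=2$, the test is passed in general position as soon as the dimension exceeds $d/2$. In that sense the Hopf example is exceptional.

\begin{proposition}
Let $d/2<r<d$. There is $m_1$ such that, for $r$-planes $T_1^1,\dots,T_1^{m_1}$ and $T_2^1,\dots,T_2^{r+3}$ in general position, every array satisfying (\ref{array}) is constant.
\end{proposition}

\begin{proof}
When the planes are transverse, an array is the same thing as a family of linear functionals $\xi^a$ on $T_1^a$ and $\eta^b$ on $T_2^b$ which agree on each $T_1^a\cap T_2^b$. Fix the $T_2^b$ in general position. Let $\mathcal G$ be the set of $r$-planes $T$ which are transverse to every $T_2^b$ and are spanned by the intersections $T\cap T_2^b$. Suppose that, for every $T\in\mathcal G$, some functional on $T$ agrees with each $\eta^b$ on $T\cap T_2^b$.

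Fix $b\ge3$ and take a generic triple $u_1+u_2+u_b=0$ with $u_c\in T_2^c$. A generic $r$-plane containing this triple is transverse to all the $T_2^c$, because $r-1\ge d-r$. It is spanned by its intersections with the remaining $r$ planes, because these are in general position. It therefore belongs to $\mathcal G$, and so
\[
\eta^1(u_1)+\eta^2(u_2)+\eta^b(u_b)=0.
\]
By linearity this holds for all such triples. Hence the $\eta^b$ are the restrictions of a single vector $v$.

Finitely many planes $T_1^a\in\mathcal G$ impose the same linear conditions on $(\eta^b)$ as all of $\mathcal G$. For these planes each $\xi^a$ is also the restriction of $v$. So one family of planes passes the test, and therefore a generic family does.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aczel}
J.~Acz\'el, {\em Lectures on Functional Equations and Their Applications}, Academic Press (1966).

\bibitem{bll}
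J.-G.~Bak, J.~Lee and S.~Lee, {\em Bilinear restriction estimates for surfaces of codimension bigger than 1}, Anal. PDE 10 (2017).

\bibitem{bourgain88}
J.~Bourgain, {\em A nonlinear version of Roth's theorem for sets of positive density in the real line}, J. Analyse Math. 50 (1988).

\bibitem{bourgain91}
J.~Bourgain, {\em Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. 1 (1991).

\bibitem{cos}
E.~Carneiro and D.~Oliveira e Silva, {\em Some sharp restriction inequalities on the sphere}, arXiv:1404.1106.

\bibitem{char}
M.~Charalambides, {\em On restricting Cauchy-Pexider equations to submanifolds}, arXiv:1203.5370.

\bibitem{christconv}
M.~Christ, {\em Convolution, curvature, and combinatorics: a case study}, Int. Math. Res. Not. (1998).

\bibitem{christtri}
M.~Christ, {\em On trilinear oscillatory integral inequalities and related topics}, arXiv:2007.12753.

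\bibitem{cnsw}
M.~Christ, A.~Nagel, E.~M.~Stein and S.~Wainger, {\em Singular and maximal Radon transforms: analysis and geometry}, Ann. of Math. 150 (1999).

\bibitem{christshao}
M.~Christ and S.~Shao, {\em On the extremizers of an adjoint Fourier restriction inequality}, Adv. Math. 230 (2012).

\bibitem{drury}
S.~W.~Drury, {\em Restrictions of Fourier transforms to curves}, Ann. Inst. Fourier 35 (1985).

\bibitem{foschi}
D.~Foschi, {\em Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. 9 (2007).

\bibitem{ggo}
S.~Gan, L.~Guth and C.~Oh, {\em Restriction estimates for quadratic manifolds of arbitrary codimensions}, preprint (2023).

\bibitem{guooh}
S.~Guo and C.~Oh, {\em Fourier restriction estimates for surfaces of co-dimension two in $\R^5$}, J. Anal. Math. 148 (2022).

\bibitem{mock}
G.~Mockenhaupt, {\em Bounds in Lebesgue spaces of oscillatory integral operators}, Habilitationsschrift, Siegen (1996).

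\bibitem{razzahl}
O.~E.~Raz and J.~Zahl, {\em On the dimension of exceptional parameters for nonlinear projections, and the discretized Elekes-R\'onyai theorem}, Geom. Funct. Anal. 34 (2024).

\bibitem{tao}
T.~Tao, {\em Expanding polynomials over finite fields of large characteristic, and a regularity lemma for definable sets}, Contrib. Discrete Math. 10 (2015).

\bibitem{wolff}
T.~Wolff, {\em A sharp bilinear cone restriction estimate}, Ann. of Math. 153 (2001).

\end{thebibliography}
\end{document}
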